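# Vacuum in Finite Time from a Compression Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two isentropic polytropic gases with exponent $\gamma>3$, separated by a material interface in one space dimension. When one gas is much heavier than the other, we construct a Lipschitz compression wave which drives the density at the interface to zero in finite time. The corresponding Cauchy problem has no global BV solution. The proof repeats one wave pattern on smaller and smaller scales. It rests on a comparison between entropy solutions containing strong shocks and a flow of sticky particles.

## 1 - Introduction

Consider the equations of isentropic gas dynamics
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0\tag{1.1}$$
for two gases separated by a particle path $x=\chi(t)$, across which $u$ and $p$ are continuous. Both gases are polytropic:
$$p=\kappa\,(\delta^2\rho)^\gamma\quad\hbox{for }x<\chi(t),\qquad\quad p=\kappa\,\rho^\gamma\quad\hbox{for }x>\chi(t).\tag{1.2}$$
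Here $0<\delta<1$, so the gas on the left is the heavier one. We set
$$\theta\doteq\frac{\gamma-1}2,\qquad \nu\doteq\frac{\gamma+1}{2(\gamma-1)},\qquad h\doteq (p/\kappa)^{\theta/\gamma},\qquad c\doteq\theta h^{2\nu},$$
and normalize $\kappa=\theta^2/\gamma$. Let $m$ be the mass coordinate measured from the interface, and let $v=1/\rho$. Away from vacuum, (1.1) is equivalent [W] to the $p$-system
$$v_t-u_m=0,\qquad u_t+p_m=0.\tag{1.3}$$
In the light gas $h=\rho^\theta$, and the Riemann invariants of a continuous flow satisfy
$$w\doteq u+h,\quad z\doteq u-h,\qquad w_t+cw_m=0,\quad z_t-cz_m=0.\tag{1.4}$$
In the heavy gas the invariants are $u\pm\delta h$ and the speeds are $\pm c/\delta$. The specific internal energy is $e=pv/(\gamma-1)$.

**Definition 1.** *An entropy solution is a weak solution of (1.1), with $\rho\ge0$ and $u$ bounded, which in each gas satisfies the entropy inequality for every convex entropy vanishing at the vacuum.*

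*A BV solution on $[0,T']$ is a weak solution of (1.3), continuous in time with values in $\mathbf L^1_{loc}$, such that $v$, $1/v$, $u$ and their total variation are uniformly bounded and $(u^2/2+e)_t+(pu)_m\le0$.*

Since $v_t=u_m$, the density can decrease only through positive waves, that is, rarefactions. If these obeyed a decay estimate of Oleinik type, no vacuum could form at a positive time. Shock interactions, however, create new rarefactions. We show that for large data this production can defeat the decay, even if the initial data contain no rarefaction at all.

**Theorem 1.** *For every $\gamma>3$ there exists $\delta_0>0$ such that, for each $0<\delta\le\delta_0$, one can find initial data and a time $T<\infty$ with the following properties.*

*(i) The data consist of a single compression wave in the heavy gas. Namely, $u$ and $p$ are Lipschitz continuous and nonincreasing, $p$ is uniformly positive, and $u-\delta h$ is constant. Both $u$ and $p$ are constant in the light gas and near $x=-\infty$.*

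*(ii) There is an entropy solution on $[0,T[$ for which $u,p$ are locally Lipschitz in the heavy gas and near the interface. For some $C,\sigma>0$ it satisfies*
$$C^{-1}(T-t)^\sigma\le\rho\big(t,\chi(t)\pm\big)\le C\,(T-t)^\sigma.\tag{1.5}$$

*(iii) Every BV solution on $[0,T']$, $T'<T$, with the same data coincides with this solution in the heavy gas and near the interface. In particular, no BV solution exists on $[0,T]$.*

The proof has two consequences for a single gas.

**Corollary 1.** *Let $p=\kappa\rho^\gamma$ with $\gamma>3$, so that $\nu<1$.*

*(a) A piston pushed into a gas at rest, with a suitable bounded nondecreasing velocity, produces an entropy solution whose density on the piston tends to zero in finite time.*

*(b) For every $\nu'>\nu$ there are data on $\mathbb R$, away from vacuum and with $w,z$ both nonincreasing, for which the density of an entropy solution falls below $\nu'\inf\rho(0,\cdot)$.*

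Both results are caused by shocks. As long as the flow stays Lipschitz continuous, the light gas in Theorem 1 is only compressed.

Decay of positive waves goes back to Oleinik [O] and Glimm and Lax [GL]. For solutions with small variation it was proved in [BC], and in sharp form by Bressan and Yang [BY], who bound the new positive waves by the decrease of the interaction potential.

For large data, vacuum was studied by Liu and Smoller [LS]. For rarefactive or smooth flows of a single gas, the density is bounded below by a multiple of $1/(1+t)$; see [Li], [C]. Global BV solutions exist for $\gamma=1$ [N], and when $\gamma-1$ times the variation is small [NS]. For $\gamma=1$, the problem with one interface was treated in [ABCD]. Whether large BV solutions of physical systems can break down is a long-standing question, see [B]. The example in [J] concerns a system without a convex entropy. Those in [BCZ] concern front tracking approximations of the $p$-system whose fronts do not have the exact speeds.

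Theorem 1 concerns exact solutions and the polytropic law. It does not settle the Cauchy problem for a single gas, since the interface is used to reflect rarefactions. The range $\gamma\le3$ is also left open.

The mechanism is the following. The interface accelerates and compresses a thin layer of light gas. The compression focuses into a strong shock and a centered rarefaction. Seen from the interface, the layer now explodes against a cold incoming stream. It expands freely until the stream pushes a shell of shocked gas back onto the interface. By then its density there is about $\nu$ times that of the stream, and $\nu<1$ exactly when $\gamma>3$. Shortly before the shell returns, we restart the process on a smaller scale.

The main difficulty is to locate the shell, since no BV bound is available inside it. This is done in Section 3. From now on $\gamma>3$, hence $\theta>1$ and $1/2<\nu<1$.

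## 2 - Continuous flows

In the light gas we use characteristic coordinates $(\alpha,\beta)$, in which $w=w(\alpha)$ and $z=z(\beta)$ are given functions. The unknowns $t,m$ satisfy $m_\alpha=-c\,t_\alpha$ and $m_\beta=c\,t_\beta$. These equations are compatible provided that $P\doteq\sqrt c\,t_\alpha$ and $Q\doteq\sqrt c\,t_\beta$ solve
$$P_\beta=-\frac{c_\alpha}{2c}\,Q,\qquad Q_\alpha=-\frac{c_\beta}{2c}\,P.\tag{2.1}$$
On the domains used below, $P,Q>0$ implies that $(\alpha,\beta)\mapsto(t,m)$ is one-to-one. Indeed, two distinct points with the same $t$ can be labelled so that $\alpha_1>\alpha_2$ and $\beta_1<\beta_2$. Then $m(\alpha_1,\beta_1)<m(\alpha_2,\beta_1)<m(\alpha_2,\beta_2)$. A positive solution of (2.1) thus defines a solution of (1.4).

We first describe the exploding layer. For $\delta\ge0$, let $R_\delta$ be the flow of light gas on $0\le m<1$ which starts from $h=1$, $u=0$, expands into vacuum at $m=1$, and satisfies
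$$u+\delta h=\delta\qquad\hbox{on }m=0.\tag{2.2}$$
It contains the centered rarefaction $w=1$, $c=(1-m)/t$, whose head reaches $m=0$ at time $t_0\doteq1/\theta$. The reflected wave fills the region $(1-m)t>t_0$. The position of the particle $m$ is $X(t,m)=m+\int_0^tu\,dt$. Define
$$F(\xi)\doteq F_0\,(1-\xi^2)^{\nu-1},\qquad F_0\doteq\frac{4^{1-\nu}\,\Gamma(2\nu)}{\Gamma(\nu)^2}.$$
Then
$$\int_0^1F\,d\xi=1,\qquad 2\int_0^1\xi F\,d\xi=\frac{F_0}\nu,\qquad\int_0^1\xi^2F\,d\xi=\frac\theta\gamma.\tag{2.3}$$
Let $\hat\xi(m)$ be determined by $\int_0^{\hat\xi(m)}F=m$.

**Lemma 1.** *Let $m_1<1$.*

*(a) The flow $R_0$ exists for all times. As $t\to\infty$, uniformly for $m\in[0,m_1]$,*
$$u\to\hat\xi(m),\qquad X/t\to\hat\xi(m),\qquad t\rho\to F\big(\hat\xi(m)\big).\tag{2.4}$$

*(b) Given $t_1$, for small $\delta$ the flows $R_\delta$ exist on $[0,t_1]\times[0,m_1]$, are uniformly Lipschitz, and converge uniformly to $R_0$ as $\delta\to0$. Where $(1-m)t>t_0$ they are smooth and $z$ increases along forward characteristics. On $m=0$ one has $u_t=\delta|h_t|$.*

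**Proof. 1.** In the reflected wave take $z=\beta$ and $w=1-\frac{1-\delta}{1+\delta}(1+\alpha)$, on the domain $-1\le\alpha\le\beta<w(\alpha)$. Then (2.2) holds on the diagonal $\alpha=\beta$, and $m$ is constant there if $P=Q$.

On $\alpha=-1$ the centered wave gives $t=t_0h^{-\nu}$, so $Q$ is known and positive. Hence (2.1) becomes
$$Q(\alpha,\beta)=Q(-1,\beta)+\int_{-1}^\alpha\frac{|c_\beta|}{2c}P\,d\alpha',\qquad P(\alpha,\beta)=Q(\alpha,\alpha)+\int_\alpha^\beta\frac{|c_\alpha|}{2c}Q\,d\beta'.$$
This is a linear Volterra system with positive kernels. Its unique solution is positive and depends smoothly on $\alpha,\beta,\delta$.

**2.** For $\delta=0$ the function $t(w,z)$ solves $(w-z)t_{wz}+\nu(t_z-t_w)=0$. It is given by Riemann's formula for two interacting centered rarefactions ([CF], §82):
$$t=t_0\,\Pi^{-\nu}\,{}_2F_1(\nu,\nu;1;s),\qquad \Pi\doteq\frac{(1+w)(1-z)}4,\qquad s\doteq1-\frac h\Pi.$$
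Since $\rho=h^{2\nu-1}$, Euler's transformation turns this into
$$t\rho=\Theta(w,z)\doteq t_0\,\Pi^{\nu-1}H(s),\qquad H(s)\doteq{}_2F_1(1-\nu,1-\nu;1;s).\tag{2.5}$$
The series for $H$ has positive coefficients and converges at $s=1$, to $\Gamma(2\nu-1)/\Gamma(\nu)^2$. Therefore $\Theta\ge t_0$, $\Theta(\xi,\xi)=F(\xi)$, and $(1-s)H'(s)\to0$ as $s\to1$.

In particular the sublevel sets of $t$ are compact. Each level curve joins the diagonal to the line $w=1$, so the whole reflected region is covered. By continuity in $\delta$, the same holds up to time $t_1$ for small $\delta>0$. As $h$ decreases along the diagonal, (b) follows.

**3.** Along a level curve of $t$ one has
$$dm/dz=2c\,t_z=\Theta+2\theta h\,\Theta_z.$$
Fix $z_1<1$. On $\{z\le z_1\}$ the function $\Theta$ is bounded, so $h\to0$ and $h\Theta_z\to0$ uniformly as $t\to\infty$. The curve starts from $m=0$, where $z=-h$. Hence $m\to\int_0^zF$ uniformly. Together with (2.5), this proves (2.4). $\square$

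The next lemma prepares the layer.

**Lemma 2.** *Let $A$ be a smooth flow of light gas on $m\geq0$ in which $z$ is nondecreasing along forward characteristics. Let $\mathcal C$ be a forward characteristic joining $(t',0)$ to $(t^*,m^*)$, and let $w^*>w(t^*,m^*)$. Then $A$ can be continued behind $\mathcal C$, up to the backward characteristic issuing from $(t^*,m^*)$, so that:*

- *the new flow is locally Lipschitz, except at the point $(t^*,m^*)$;*
- *on this backward characteristic, $w=w^*$ and $z=z(t^*,m^*)$;*
- *on $m=0$ one has $u_t\ge|h_t|$ for $t\geq t'$.*

**Proof.** Let $w_0$ be the value of $w$ on $\mathcal C$. Take $\alpha=w\in[w_0,w^*]$, and let $\beta\in[t',t^*]$ be the time along $\mathcal C$. We require all forward characteristics to meet at $(t^*,m^*)$, that is, $P(\alpha,t^*)=0$. Then (2.1) becomes
$$P=\int_\beta^{t^*}\frac{c_\alpha}{2c}\,Q\,d\beta',\qquad Q=\sqrt{c(w_0,\beta)}+\int_{w_0}^\alpha\frac{-c_\beta}{2c}\,P\,d\alpha'.$$
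Since $c_\alpha>0\ge c_\beta$, the solution has $Q>0$, and $P>0$ for $\beta<t^*$. Each forward characteristic crosses $m=0$ at a unique $\beta(\alpha)$, and $\beta'=P/Q>0$. So $w$ and $z$ are both nondecreasing in time on $m=0$.

Behind the last characteristic $\alpha=w^*$ we continue with the simple wave $w=w^*$. Its backward characteristics are straight lines. They do not cross, because $c$ is nonincreasing in $\beta$. Again $w,z$ are nondecreasing on $m=0$, which means $u_t\ge|h_t|$. $\square$

Finally, the heavy gas can produce any motion of the interface that accelerates enough.

**Lemma 3.** *Let $u_0$ and $h_0>0$ be bounded, locally Lipschitz functions on $]-\infty,T[$, constant for $t\le1$, with*
$$\dot u_0\ge\delta\,|\dot h_0|.\tag{2.6}$$
*Then there is a bounded, locally Lipschitz flow of heavy gas on $\{m\le0,\ t<T\}$ with boundary values $u_0,h_0$, and with $h\ge h_0(t)$. At $t=0$ it has the properties listed in Theorem 1(i).*

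**Proof. 1.** Assume first that $u_0,h_0$ are smooth on $\mathbb R$ and constant for large $t$. We solve the equations with $-m$ as evolution variable. Set $W=u+\delta h$ and $V=u-\delta h$. As in Lax [L], the quantities $Y^+=-\sqrt c\,W_m$ and $Y^-=\sqrt c\,V_m$ satisfy
$$\frac{dY^\pm}{dt}=\pm K(h)\,(Y^\pm)^2,\qquad K(h)=\frac{c'(h)}{2\delta^2\sqrt c}>0,\tag{2.7}$$
along forward and backward characteristics respectively.

By (2.6), $Y^\pm\ge0$ on $m=0$. As $m$ decreases, $t$ decreases along forward characteristics and increases along backward ones. Hence $Y^\pm$ stay nonnegative and do not exceed their boundary values. In particular $h_m\le0$, so $h\ge h_0(t)$. Moreover $W,V$ stay in the range of their boundary values. These $\mathcal C^1$ bounds give a smooth solution for all $m\le0$.

**2.** In general, freeze the data after a time $T'<T$ and mollify. Both operations preserve (2.6). Fix $t_2<t_3<T$. For $t\le t_3$, the function $h$ is bounded above and below uniformly in the approximation.

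For $t\le t_2$, $Y^-$ is bounded by its earlier boundary values. A forward characteristic either reaches $m=0$ before $t_3$, or it survives until $t_3$. In the first case $Y^+$ is bounded by its boundary value. In the second, (2.7) gives $Y^+\le[(t_3-t_2)\min K]^{-1}$. We can thus pass to the limit by Ascoli's theorem.

At $t=0$, $V$ is constant and $W$ is nonincreasing. Since the speeds are bounded, $W$ is constant near $m=-\infty$. $\square$

## 3 - An estimate on the shell

In this section and the next, all flows are in the light gas. We write $\eta=\rho u^2/2+\rho e$ and $q=(\eta+p)u$. The set
$$\Sigma\doteq\{-2\le z\le w\le2\}$$
is convex in the variables $(\rho,\rho u)$, and invariant for Riemann problems. Fix a constant $\Lambda$ which bounds the speeds of all waves joining states in $\Sigma$, and such that the relative energy and its flux satisfy
$$|q(U|\bar U)|\le\Lambda\,\eta(U|\bar U)\qquad\hbox{for }U,\bar U\in\Sigma.\tag{3.1}$$
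To see that (3.1) can be achieved, note that $q(U|\bar U)=u\,\eta(U|\bar U)+(u-\bar u)(p-\bar p)$. If $\rho\ge\bar\rho/2$ then $(p-\bar p)^2\le C\rho\,\eta(U|\bar U)$. Otherwise $|p-\bar p|\le C\eta(U|\bar U)$.

Consider a shock entering gas of density $\rho=1/v$ with relative speed $y$. If the index 1 denotes the state behind it, the shock dissipates energy at the rate
$$\rho y\left[\tfrac12(p+p_1)(v-v_1)-e_1+e\right]\ge0,\qquad\hbox{where}\quad(\rho y)^2=\frac{p_1-p}{v-v_1}.$$
Extend this rate by zero for $y\le\theta\rho^\theta$, and call $\mathcal D(\rho,y)$ its convex envelope in $y$. By scaling, $\mathcal D=\rho^{1+3\theta}\mathcal D(1,y\rho^{-\theta})$. As $y\rho^{-\theta}\to\infty$ one has $v_1/v\to0$, and the rate is asymptotic to $\rho y^3/2$. Hence for every $\vartheta>0$ there is $C_\vartheta$ such that
$$\mathcal D(\rho,y)\ge\frac{1-\vartheta}2\,\rho\,\big(y-C_\vartheta\rho^\theta\big)_+^3.\tag{3.2}$$

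Fix
$$0<\tau_1<F_0/\nu,\qquad t_1\doteq\tau_1/\varepsilon,\qquad\bar m\doteq2+2(\Lambda+2)\tau_1,$$
where $\varepsilon>0$ is small. Let $U_\varepsilon$ be the state $\rho=\varepsilon$, $u=\varepsilon^\theta-1$. It has $z=-1$, like the initial state of $R_\delta$.

By an *ambient flow* we mean a smooth flow $A$ on $0\le t\le t_1$, $1\le m\le\bar m$, with $A(0,1)=U_\varepsilon$ and with a Lipschitz constant $\omega$ which is small, depending on $\varepsilon$. In particular its density is at most $2\varepsilon$. The particle $m=1$ starts at $x=1$.

**The initial phase.** The Riemann problem between the state $\rho=1$, $u=0$ and $U_\varepsilon$ is solved by a backward rarefaction and a forward shock. The middle state has $w=1$ and $h=h_\varepsilon$. The velocity jump at the shock is less than 2, so the Rankine–Hugoniot relations imply $h_\varepsilon\to0$ as $\varepsilon\to0$. Set
$$t_s\doteq\min\big\{\varepsilon^{-1/2},\ t_0h_\varepsilon^{-\nu}/2\big\}.$$
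Up to time $t_s$ the tail of the rarefaction has not met the reflected wave, and it satisfies $1-m\le h_\varepsilon^\nu/2$.

For $U$ near $U_\varepsilon$, let $S(U)$ be the state with $w=1$ that lies behind a forward shock running into $U$. Let $j(U)$ be the Lagrangian speed of this shock. For $t\le t_s$ define the shock path by
$$\dot\mu^+=j\big(A(t,\mu^+)\big),\qquad\mu^+(0)=1.\tag{3.3}$$
Between the tail and the shock we put the simple wave $w=1$ which takes the values $S(A)$ on the shock. Its backward characteristics are the lines $m=\mu^+(s)-c(s)(t-s)$, where $|\dot c|\le C(\varepsilon)\,\omega\,(1+\dot\mu^+)$. For small $\omega$,
$$\partial m/\partial s\ge(\dot\mu^++c)/2>0\qquad\hbox{for }t\le t_s,\tag{3.4}$$
so this wave is Lipschitz continuous. With $R_\delta$ on the left and $A$ on the right, we obtain an entropy solution on $[0,t_s]$. Notice that (3.4) holds for any nondecreasing Lipschitz curve $\mu^+$, whether or not it solves (3.3).

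**Definition 2.** *A shell solution is an entropy solution $U$ with values in $\Sigma$, which continues the above flow up to a time $t'\le t_1$, together with two curves $x=a(t)<b(t)$, $t\in[t_s,t']$. These curves have Lipschitz constant $\Lambda$, start from the tail and from the shock respectively, and satisfy the following conditions.*

*(S1) $U=R_\delta$ to the left of $a$, and $U=A$ to the right of $b$.*

*(S2) $y_a\doteq u_a-\dot a\ge0$ and $y_b\doteq\dot b-u_b\ge0$. Here $(\rho_a,u_a)$ is the value of $R_\delta$ at $a$, and $(\rho_b,u_b)$ is the value of $A$ at $b$.*

*(S3) In the sense of distributions,*
$$\eta_t+q_x\le-\mathcal D(\rho_a,y_a)\,\delta_{x=a(t)}-\mathcal D(\rho_b,y_b)\,\delta_{x=b(t)}.$$

No regularity is assumed between the two fronts. The front $b$ always stays in $m\le\bar m-1$. We call $\mu(t)$ the mass coordinate of $a(t)$, so that $\dot\mu=-\rho_ay_a$.

To describe the limit $\varepsilon\to0$, set
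$$G(\xi)\doteq\int_0^1(\xi'-\xi)_+F(\xi')\,d\xi',\qquad\Phi_1\doteq t\,G(x/t),\qquad\Phi_2\doteq\tfrac12(x+t)^2.$$
For $x\geq 0$ the difference $\Phi_1-\Phi_2$ is strictly decreasing in $x$. For $0<t<2G(0)=F_0/\nu$ it vanishes at the point $\bar x(t)=t\,\bar\xi(t)$ given by
$$t=\frac{2G(\bar\xi)}{(1+\bar\xi)^2},\qquad0<\bar\xi<1.\tag{3.5}$$
This is the path of the point mass which would form if the particles were sticky, as in [BG]. Define $m_0\doteq\frac12\int_0^{\bar\xi(\tau_1)}F>0$.

**Lemma 4.** *Let $\delta=0$ and $A\equiv U_\varepsilon$. If $\varepsilon$ is small enough, every shell solution satisfies $\mu(t')>m_0$.*

**Proof.** Otherwise there are shell solutions with $\varepsilon\to0$ and $\mu(t')=m_0$. We regard them as defined for all $x\ge0$, with $u=0$ at $x=0$. Let $D(t)$ be the total dissipation on the two fronts in (S3) up to time $t$. Constants $C$ do not depend on $\varepsilon$.

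**1.** By (1.1) there is a $\mathcal C^{1,1}$ convex function $\Phi$, vanishing with its gradient at $(t,x)=(0,1)$, such that
$$\Phi_{xx}=\rho,\qquad\Phi_{tx}=-\rho u,\qquad\Phi_{tt}=\rho u^2+p.$$
To the left of $a$ and to the right of $b$ it equals, respectively,
$$\Phi_R=\int_0^1\big(X(t,m)-x\big)_+dm,\qquad\Phi_A=\frac\varepsilon2\big(x-1+(1-\varepsilon^\theta)t\big)^2+\frac{\kappa\varepsilon^\gamma}2\,t^2.$$

On the rectangle $\Omega=[0,t']\times[0,1+\Lambda t_1]$ the mass is bounded, hence $|\nabla\Phi|\le C$. The integral of $\det D^2\Phi=\rho p$ over $\Omega$ is the area of $\nabla\Phi(\Omega)$, so it is bounded too. This type of estimate is known from [LPT] and [S]. By Hölder's inequality,
$$\iint_\Omega\rho^\gamma\le\Big(\iint_\Omega\rho^{\gamma+1}\Big)^{1-1/\gamma}\Big(\iint_\Omega\rho\Big)^{1/\gamma}\le C\varepsilon^{-1/\gamma}.\tag{3.6}$$

**2.** We show that $a$ sweeps little mass while $\varepsilon t$ is small. Multiply the two equations (1.1) and the inequality (S3) by $x^2/2$, $-tx$ and $t^2$, and add. The result is a balance law for $\frac12\rho(x-tu)^2+t^2\rho e\geq0$, with source $(3-\gamma)\,t\rho e\le0$ and no flux at $x=0$. Integrating over $[0,t]\times[0,1+\Lambda t]$ gives
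$$\int_{t_s}^ts^2\,dD(s)\le C(1+\varepsilon t^3).$$
Thus $D$ increases by at most $C(t^{-2}+\varepsilon t)$ on $[t,2t]$.

Fix $m_1<1$. While $\mu\le m_1$, Lemma 1 gives $\rho_a\le C(m_1)/t$. Then (3.2) yields
$$|\dot\mu|=\rho_ay_a\le C(m_1)\big(t^{-1-\theta}+t^{-2/3}\dot D^{1/3}\big).$$
By Hölder's inequality, the variation of $\min\{\mu,m_1\}$ on $[t,2t]$ is at most $C(m_1)\big(t^{-2/3}+(\varepsilon t)^{1/3}\big)$. For small $\varepsilon$ we have $\mu(t_s)>m_1$. Summing over dyadic intervals,
$$\mu(t)\ge m_1-C(m_1)\big(t_s^{-2/3}+(\varepsilon t)^{1/3}\big).\tag{3.7}$$

**3.** Replace $\Phi$ by $\varepsilon\Phi(t/\varepsilon,x/\varepsilon)$, and $a,b$ by $\varepsilon a(t/\varepsilon)$, $\varepsilon b(t/\varepsilon)$. Note that $t_s\to\infty$ and $\varepsilon t_s\to0$. Along a subsequence, $\varepsilon t'\to\tau'\le\tau_1$, and $\tau'>0$ by (3.7). The rescaled functions converge locally uniformly. We again call the limits $\Phi,a,b$.

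Then $\Phi$ is convex and $a(0)=b(0)=0$. By Lemma 1,
$$\Phi=\Phi_1\quad\hbox{for }x\le a(t),\qquad\quad\Phi=\Phi_2\quad\hbox{for }x\ge b(t).$$

The tangent plane of $\Phi_2$ is constant along each line $x+t=\hbox{const}>0$, and each such line starts in the region $x>b$. By convexity, $\Phi\ge\Phi_2$. Evaluating at $x=a$ we obtain $a\le\bar x$.

In particular $\xi(t)\doteq a(t)/t<1$, and by (2.4) the mass coordinate of the left front converges to $\int_0^{\xi(t)}F$. Then (3.7) shows that $\xi(0+)=1$. So every ray $x/t=\hbox{const}\in\,]0,1[$ starts in the region $x<a$. The tangent plane of $\Phi_1$ is constant along these rays, while $\Phi_1=0$ for $x\geq t$. We conclude that
$$\Phi\ge\max\{\Phi_1,\Phi_2\},\qquad a\le\bar x\le b.\tag{3.8}$$

**4.** Introduce the functions
$$Z(t)\doteq\int_{\xi(t)}^1F^{1/3},\qquad B(t)\doteq b(t)+t,\qquad d\doteq\tfrac12t^2\dot Z^3+\tfrac12\dot B^3.$$
By (S2), $Z$ and $B$ are nondecreasing. In the rescaled time, $\rho_a/\varepsilon\to F(\xi)/t$ locally uniformly on $]0,\tau'[$. Moreover $y_a\rightharpoonup-t\dot\xi$ and $y_b\rightharpoonup\dot B$ weakly. By (3.2) and convexity, any weak limit of the rescaled measures $dD$ is therefore at least $d\,dt$.

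In the original variables, let $J(t)=\int_0^\infty(\Phi-\Phi_A)\,dx$. Then $J(0)$ and $J'(0)$ are bounded, and $\Phi_{tt}=2\eta+(\gamma-3)\rho e$. The layer has initial energy $\theta/(2\gamma)$, and the stream brings in energy at the rate $\varepsilon(\frac12+o(1))$. Hence
$$J''(t)\le\frac\theta\gamma+\varepsilon t+o(1)-2D(t)+(\gamma-3)\int_0^{1+\Lambda t_1}\rho e\,dx.$$
Integrate twice, rescale and let $\varepsilon\to0$. The last term disappears by (3.6). For $0<\tau<\tau'$ we find
$$\int_0^\infty(\Phi-\Phi_2)(\tau,x)\,dx+\int_0^\tau(\tau-t)^2d\,dt\le\frac\theta{2\gamma}\tau^2+\frac{\tau^3}6.\tag{3.9}$$

**5.** Let $\bar Z,\bar B,\bar d$ correspond to $a=b=\bar x$. We claim that equality holds in (3.9) for $\max\{\Phi_1,\Phi_2\}$ and $\bar d$.

Set $N=\Phi_1-\Phi_2$ and $\bar J=\int_0^{\bar x}N\,dx$. On the curve $\bar x$, write
$$s=\dot{\bar x},\qquad M=-N_x,\qquad j_1=(\bar\xi-s)F(\bar\xi)/t,\qquad j_2=1+s.$$
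Differentiating along the curve gives $N_t=Ms$, $\dot M=j_1+j_2$ and $\frac d{dt}(Ms)=j_1\bar\xi-j_2$. Therefore
$$\bar J''=\int_0^{\bar\xi}\xi^2F\,d\xi-\bar x+Ms^2,\qquad\bar J'''=1-j_1(\bar\xi-s)^2-j_2^3=1-2\bar d.$$
Also $\bar J(0)=\bar J'(0)=0$, and $\bar J''(0)=\theta/\gamma$ by (2.3). This proves the claim. Subtracting from (3.9) and using (3.8), we obtain
$$\int_0^\tau(\tau-t)^2\,(d-\bar d)\,dt\le0\qquad\hbox{for }0<\tau<\tau'.\tag{3.10}$$

**6.** By (3.10), the fronts dissipate no more than the sticky flow. We now show that fronts lying outside $\bar x$ would dissipate more. Set
$$\zeta=Z-\bar Z\ge0,\qquad\beta=B-\bar B\ge0,\qquad g=(t\dot{\bar Z})^2,\qquad f=\dot{\bar B}^2,\qquad Y=g\zeta+f\beta.$$
Here $\dot{\bar Z}>0$, and $\dot{\bar B}>0$ because $M\dot{\bar B}=G-(1+\bar\xi)G'$. By convexity of the cube on $[0,\infty[$,
$$d-\bar d\ge\tfrac32\big(g\dot\zeta+f\dot\beta\big).$$

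Near $t=0$, (3.5) shows that $1-\bar\xi$ is an analytic function of $t^{1/(\nu+1)}$, which vanishes at the origin with positive derivative. Consequently $\bar d$ is bounded, $\dot f<0$ for small $t$, and
$$g=O(t^r),\qquad t\dot g/g\to r\doteq\frac{2(\nu+2)}{3(\nu+1)}\qquad\hbox{as }t\to0.$$
From (3.10) we get $\int_0^td\le Ct$ for small $t$. Hölder's inequality then gives $Z(t)-Z(t/2)\le Ct^{1/3}$. Since $Z(0+)=0$, it follows that
$$g\zeta\le C\,t^{r+1/3}.\tag{3.11}$$
Integrating by parts in (3.10), we find
$$2\int_0^\tau(\tau-t)\,Y\,dt\le\int_0^\tau(\tau-t)^2\big(\dot g\zeta+\dot f\beta\big)\,dt.\tag{3.12}$$

**7.** Choose $r<k<n<r+1/3$. Then choose $\tau_2\in\,]0,\tau'[$ so that $t\dot g\le kg$ and $\dot f\le0$ on $]0,\tau_2]$. Multiply (3.12) by $\tau^{-n-3}$ and integrate over $0<\tau<\tau_2$. With
$$\psi(t)\doteq\int_t^{\tau_2}(\tau-t)^2\tau^{-n-3}\,d\tau,$$
this gives $\int_0^{\tau_2}(-\psi')\,Y\,dt\le k\int_0^{\tau_2}\psi\,g\zeta\,dt/t$. The function $t^n\psi$ is bounded and nonincreasing, so $-\psi'\ge n\psi/t$. Hence
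$$n\int_0^{\tau_2}\psi\,Y\,\frac{dt}t\le k\int_0^{\tau_2}\psi\,g\zeta\,\frac{dt}t.$$
The right side is finite by (3.11). Since $g\zeta\le Y$ and $k<n$, we get $Y=0$ on $[0,\tau_2]$.

For $t\ge\tau_2$ one has $\dot g\zeta+\dot f\beta\le CY$. So (3.12) propagates the identity $Y=0$ in steps of length $1/C$, up to $\tau'$. Therefore $\xi(\tau')=\bar\xi(\tau')\ge\bar\xi(\tau_1)$. This says that $\mu(t')$ converges to a limit $\ge2m_0$, a contradiction. $\square$

## 4 - Existence of the shell

We use two results of Lions, Perthame, Tadmor and Souganidis [LPT], [LPS] on a single polytropic gas.

**(E)** Measurable data with values in $\Sigma$ admit a global entropy solution with values in $\Sigma$. The entropy inequalities include the initial data.

**(C)** Every sequence of entropy solutions with values in $\Sigma$, on an open set, has a subsequence for which $(\rho,\rho u)$ converges almost everywhere.

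**Lemma 5.** *Fix $\varepsilon$ as in Lemma 4. If $\delta\geq0$ and $\omega$ are small enough, every shell solution satisfies $\mu(t')>m_0$. Moreover, there exists a shell solution with $t'=t_1$.*

**Proof. 1.** Suppose there are shell solutions with $\delta,\omega\to0$ and $\mu(t')=m_0$. Along a subsequence the final times converge, and the fronts converge uniformly. The solutions converge outside the fronts by Lemma 1(b), and between them by (C).

Conditions (S1) and (S2) pass to the limit. So does (S3), because $\mathcal D$ is continuous and convex in $y$. The limit contradicts Lemma 4.

**2.** To prove existence, fix a small $\Delta>0$ and proceed from $t_s$ in time steps of length $\Delta/(4\Lambda)$. At the start of each step, replace $(\rho,\rho u)$ on $[a,a+\Delta]$ and on $[b-\Delta,b]$ by its mean values $U^a,U^b\in\Sigma$. During the step, define the approximation as follows.

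- On $[a+\Delta/2,\,b-\Delta/2]$, use a solution given by (E). Its data are the modified profile on $[a,b]$, extended by the constants $U^a,U^b$.
- Near $a$, solve the Riemann problem between the value of $R_\delta$ at $a$ and $U^a$. The left front follows the backward shock of this solution if there is one. Otherwise it follows the backward characteristic of the left state. To the left of the front, put $R_\delta$.
- Near $b$, do the symmetric construction with $A$.

By (3.1), the solution given by (E) equals $U^a$ near $a+\Delta/2$ and $U^b$ near $b-\Delta/2$ throughout the step. Hence the pieces match. The mass between the fronts does not decrease, so $b-a$ is bounded below and the two averaging intervals are disjoint. We stop when $t=t_1$ or $\mu=m_0$.

**3.** Averaging preserves mass and momentum, and does not increase the integral of a convex entropy. Against a fixed test function it thus produces an error $O(\Delta^2)$ at each of the $O(1/\Delta)$ steps.

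Along the fronts, $R_\delta$ and $A$ differ by $O(\Delta)$ from the states used in the Riemann problems. Therefore (S2) holds for small $\Delta$. The equations, the entropy inequalities and (S3) hold up to errors which vanish as $\Delta\to0$.

Between the fronts, at distance greater than $2\Delta$ from them, the approximations are exact entropy solutions. So (C) applies, and as in step 1 a subsequence converges to a shell solution. Either $t'=t_1$ or $\mu(t')=m_0$, and the second case is excluded by step 1. $\square$

## 5 - Proof of the main theorem

**1.** Since $\nu<1$, we can choose
$$F_0<\tau_0<\tau_1<F_0/\nu.$$
Set $t^*=\tau_0/\varepsilon$. By (2.4), the density of $R_0$ at $(t^*,0)$ is $\varepsilon\,(F_0/\tau_0+o(1))$. Fix $\varepsilon$ so small that this density is less than $\varepsilon$, that $t^*>\max\{t_0,t_s\}$, and that Lemma 4 applies. Then choose $\delta_0<1$ so that, for $\delta\le\delta_0$, Lemma 5 applies and the density of $R_\delta$ at $(t^*,0)$ is still less than $\varepsilon$.

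For a small $m^*>0$, let $(\rho^*,u^*)$ be the value of $R_\delta$ at $(t^*,m^*)$. Set
$$\varrho\doteq\rho^*/\varepsilon<1,\qquad\lambda\doteq m^*\varrho^{-1-\theta}.$$
The transformation
$$\mathcal T:\ (t,m,\rho,u)\mapsto\Big(t^*+\lambda t,\ \ m^*m,\ \ \varrho\rho,\ \ u^*+\varrho^\theta(u+1-\varepsilon^\theta)\Big)$$
maps solutions to solutions. It sends the point $(0,1)$ to $(t^*,m^*)$, and the state $U_\varepsilon$ to $(\rho^*,u^*)$. Hence $\mathcal T^{-1}R_\delta$ is an ambient flow, with $\omega=O(m^*)$. Fix $m^*$ so small that Lemma 5 applies to it, that the forward characteristic through $(t^*,m^*)$ leaves $m=0$ after time $t_0$, and that
$$m^*\bar m<m_0,\qquad t^*+\lambda t_1<t_1.\tag{5.1}$$

**2.** For $n\ge0$ define
$$R^n\doteq\mathcal T^nR_\delta,\qquad\ell_n\doteq(m^*)^n,\qquad T_n\doteq t^*\,\frac{1-\lambda^n}{1-\lambda}.$$
The centered rarefaction of $R^n$ issues from $(T_n,\ell_n)$. The times $T_n$ increase to $T_\infty=t^*/(1-\lambda)<t_1$. Let $R^{-1}$ be the constant flow $U_\varepsilon$.

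We build the flow of light gas in stages, starting from $R^{-1}$. At stage $n\geq0$, apply Lemma 2 to $R^{n-1}$ with focus $(T_n,\ell_n)$, taking for $w^*$ the value of $w$ in the initial state of $R^n$. This state has the same $z$ as $R^{n-1}(T_n,\ell_n)$. So the flow of Lemma 2 joins $R^n$ continuously along the head of the centered rarefaction.

For $t>T_n$, join $R^n$ on the left to $R^{n-1}$ on the right by the image under $\mathcal T^n$ of a shell solution from Lemma 5, including its initial phase. In the $x$ variable, the two flows are placed so that the particle $\ell_n$ has the same position in both at time $T_n$.

This shell exists up to time $T_n+\lambda^nt_1>T_\infty$, and stays in the range
$$m_0\ell_n<m<\bar m\ell_n.\tag{5.2}$$
By (5.1) these ranges are disjoint, so later stages do not disturb earlier shells. Only finitely many stages begin before any given $t<T_\infty$. We thus obtain an entropy solution for $m\ge0$, $t<T_\infty$, which is locally Lipschitz near $m=0$. It is bounded, since the velocity range of stage $n$ scales like $\varrho^{n\theta}$.

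**3.** On $m=0$ we have $u_t\ge|h_t|$ during each compression, and $u_t=\delta|h_t|$ during each expansion. Hence (2.6) holds. Translate time so that the first compression begins at $t=1$, and call $T$ the translate of $T_\infty$. Lemma 3 supplies the flow of heavy gas, with initial data as in (i).

From the second stage on, each compression is the image of the previous one under $\mathcal T$. So for all small $s>0$ the density on $m=0$ satisfies
$$\rho(T-\lambda s)=\varrho\,\rho(T-s).$$
This gives (1.5) with $\sigma=\ln\varrho/\ln\lambda>0$. Parts (i) and (ii) are proved.

**4.** For (iii) we use the relative energy method of Dafermos and DiPerna [D], [DP], with fronts defined by Filippov solutions as in [LV]. Let $U$ be a BV solution. Let $\bar U$ be a flow away from vacuum with $\bar u,\bar p$ locally Lipschitz. In Lagrangian variables set
$$E(U|\bar U)=\tfrac12(u-\bar u)^2+e(v)-e(\bar v)+\bar p\,(v-\bar v),\qquad\mathcal F(U|\bar U)=(u-\bar u)(p-\bar p).$$
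Testing (1.3) with $\bar p$ and $\bar u$, and using the energy inequality, one obtains
$$E_t+\mathcal F_m\le-\bar u_m\big[p(v)-p(\bar v)-p'(\bar v)(v-\bar v)\big]\le C\,(\bar u_m)_-\,E.\tag{5.3}$$
This holds across the interface as well. In the light gas, $|\mathcal F|\le\max\{c,\bar c\}\,E$.

Consider a Lipschitz curve $m=\mu(t)$ in the light gas. For a.e. $t$, the one-sided limits $U_\pm$ either coincide or form an admissible shock with speed $\dot\mu$. Hence the fluxes
$$\Psi_\pm\doteq\mathcal F(U_\pm|\bar U)-\dot\mu\,E(U_\pm|\bar U)$$
satisfy $\Psi_+\le\Psi_-$.

Let $\mu$ be a Filippov solution of $\dot\mu=\max\{c,\bar c\}$. Then $\dot\mu$ lies between the two one-sided values of the right side. So one of $\Psi_\pm$ is nonpositive, and therefore $\Psi_+\le0$. No relative energy enters the region to the right of such a curve. Symmetrically, none enters the region to the left of a Filippov solution of $\dot\mu=-\max\{c,\bar c\}$.

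We need one more inequality. Let $U(s)$, $s\ge0$, be the states behind forward shocks running into a fixed state $A=U(0)$, ordered by strength. Call $j(s)$ their speeds. The Rankine–Hugoniot relations give
$$\frac d{ds}\Big[\mathcal F\big(U(s)|\bar U\big)-j(s)\,E\big(U(s)|\bar U\big)\Big]=j'(s)\Big[E\big(A|U(s)\big)-E(A|\bar U)\Big].$$
Both $j(s)$ and $E(A|U(s))$ are increasing. If $\bar U=U(\bar s)$, the bracket on the left thus attains its minimum, zero, at $s=\bar s$:
$$\mathcal F\big(U(s)|U(\bar s)\big)-j(s)\,E\big(U(s)|U(\bar s)\big)\ge0\qquad\hbox{for all }s,\bar s\ge0.\tag{5.4}$$

**5.** Now let $U$ be a BV solution with our initial data. We use the time variable of step 2. For each stage $n$ define two curves.

- $\mu_n^+$ is a Filippov solution of $\dot\mu=\max\{c,\bar c\}$, with $\bar U=R^{n-1}$, starting from $(T_n,\ell_n)$.
- $\mu_n^-$ is a Filippov solution of $\dot\mu=-\max\{c,\bar c\}$, with $\bar U=R^n$, starting from the tail of the rarefaction at the end of the initial phase.

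Let $\widetilde U$ be the flow of steps 2–3 outside the shells, with these curves as fronts. In each initial phase we use the simple wave generated from the curve $\mu_n^+$, which exists by (3.4). As long as the curves satisfy (5.2), we claim that $U=\widetilde U$ outside the shells.

This holds up to time $T_0$ by (5.3). Assume that it holds at time $T_n$. On compact subintervals of $[T_n,T_{n+1}[$ the derivative $\tilde u_m$ is bounded below. By step 4 and Gronwall's lemma, $U=\widetilde U$ on all the components to the right of $\mu_n^+$.

In particular the right limit of $U$ on $\mu_n^+$ is $R^{n-1}$. The left limit then lies on the corresponding shock curve, possibly with $s=0$, and $\dot\mu_n^+=j(s)$. By (5.4), no relative energy crosses $\mu_n^+$ to the left during the initial phase. Afterwards none crosses $\mu_n^-$, by step 4. So $U=\widetilde U$ on the remaining component as well. By continuity in $\mathbf L^1_{loc}$ the identity extends to $T_{n+1}$, and the claim follows.

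**6.** It remains to check that (5.2) cannot fail. Rescale stage $n$ by $\mathcal T^{-n}$. During the initial phase the states on the two sides of $\mu_n^+$ are $S(A)$ and $A$. Hence $\mu_n^+$ solves (3.3), and $U$ coincides with the flow of Section 3.

Afterwards, at almost every time, each front is either characteristic or an admissible shock running into the outer flow. This gives (S2) and (S3).

Since $U$ is BV with admissible shocks, it satisfies all the convex entropy inequalities. Among these entropies is
$$\rho\int_{-1}^1\big(|u+hs|-2\big)_+^3\,(1-s^2)^{\nu-1}\,ds$$
(see [LPT]), which vanishes exactly on $\Sigma$. It is zero at the end of the initial phase and outside the shell. Hence $U$ remains in $\Sigma$.

Thus $U$, restricted to the shell and extended by $R_\delta$ and $A$, is a shell solution. By Lemma 5 its fronts stay strictly inside the range (5.2). So $U=\widetilde U$ near the interface and in the heavy gas, on all of $[0,T']$. By (1.5), $v$ cannot remain bounded up to time $T$. This proves (iii) and completes the proof of Theorem 1. $\square$

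**Proof of Corollary 1.** Part (a) is the flow of light gas built in steps 1–3, in the frame where $U_\varepsilon$ is at rest.

For (b), choose $F_0/\nu'<\tau_0<\tau_1<F_0/\nu$. Take the shell solution of Lemma 5 with $\delta=0$ and $A\equiv U_\varepsilon$, and reflect it across $x=0$. Its data consist of three constant states with $w,z$ nonincreasing and minimum density $\varepsilon$. By (2.4), its density near the point $t=\tau_0/\varepsilon$, $x=0$ is $\varepsilon\,(F_0/\tau_0+o(1))$. For small $\varepsilon$ this is less than $\nu'\varepsilon$. $\square$

## References

[ABCD] D. Amadori, P. Baiti, A. Corli and E. Dal Santo, Global weak solutions for a model of two-phase flow with a single interface, *J. Evol. Equ.* **15** (2015), 699–726.

[BG] Y. Brenier and E. Grenier, Sticky particles and scalar conservation laws, *SIAM J. Numer. Anal.* **35** (1998), 2317–2328.

[B] A. Bressan, One dimensional hyperbolic conservation laws: past and future, arXiv:2310.16707.

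[BCZ] A. Bressan, G. Chen and Q. Zhang, On finite time BV blow-up for the p-system, *Comm. Partial Differential Equations* **43** (2018), 1242–1280.

[BC] A. Bressan and R. M. Colombo, Decay of positive waves in nonlinear systems of conservation laws, *Ann. Scuola Norm. Sup. Pisa* **26** (1998), 133–160.

[BY] A. Bressan and T. Yang, A sharp decay estimate for positive nonlinear waves, *SIAM J. Math. Anal.* **36** (2004), 659–677.

[C] G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, *Indiana Univ. Math. J.* **66** (2017), 725–740.

[CF] R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, 1948.

[D] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.

[DP] R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, *Indiana Univ. Math. J.* **28** (1979), 137–188.

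[GL] J. Glimm and P. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, *Mem. Amer. Math. Soc.* **101** (1970).

[J] H. K. Jenssen, Blowup for systems of conservation laws, *SIAM J. Math. Anal.* **31** (2000), 894–908.

[L] P. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, *J. Math. Phys.* **5** (1964), 611–613.

[LV] N. Leger and A. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, *Arch. Ration. Mech. Anal.* **201** (2011), 271–302.

[Li] L. W. Lin, On the vacuum state for the equations of isentropic gas dynamics, *J. Math. Anal. Appl.* **121** (1987), 406–425.

[LPS] P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, *Comm. Pure Appl. Math.* **49** (1996), 599–638.

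[LPT] P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and p-systems, *Comm. Math. Phys.* **163** (1994), 415–431.

[LS] T. P. Liu and J. Smoller, On the vacuum state for the isentropic gas dynamics equations, *Adv. in Appl. Math.* **1** (1980), 345–359.

[N] T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, *Proc. Japan Acad.* **44** (1968), 642–646.

[NS] T. Nishida and J. Smoller, Solutions in the large for some nonlinear hyperbolic conservation laws, *Comm. Pure Appl. Math.* **26** (1973), 183–200.

[O] O. Oleinik, Discontinuous solutions of nonlinear differential equations, *Amer. Math. Soc. Transl.* **26** (1963), 95–172.

[S] D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **35** (2018), 1209–1234.

[W] D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, *J. Differential Equations* **68** (1987), 118–136.
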